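# Nonlinear statistics of binomial processes: Berry–Esseen bounds on rectangles for arbitrary covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare an arbitrary $d$-dimensional function of $n$ independent random elements with the Gaussian vector having the same covariance, uniformly over rectangles. Our main result is a second-order Poincaré inequality that is linear in the norms of discrete Hessians, logarithmic in $d$, and valid for every correlation matrix, singular or not. It gives the rate $n^{-1/2}$ up to logarithms, whereas earlier general bounds either involve the inverse covariance or lose a square root. For smooth functions of a Gaussian vector, we obtain a bound that is optimal up to an absolute constant. The proof localises the law of the input by a diffusion, and follows the Gaussian law with the current conditional mean and covariance. We give applications to Boolean models observed at many radii and to nearest-neighbour statistics.

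## 1. Introduction

### 1.1 Overview

Consider a centred statistic $W=f(X)\in\mathbb R^d$ of independent random elements $X_1,\dots,X_n$, and a Gaussian vector $N_\Sigma$ with the same covariance $\Sigma$. Building on [Cha08, LRP17], Kasprzak and Peccati [KP22] bounded the convex distance between $W$ and $N_\Sigma$ in terms of first- and second-order differences of $f$. Their estimate carries the prefactor $d^4\max\{1,\|\Sigma^{-1}\|_{op}^2\}$. On rectangles, Fang and Koike [FK21] make the dependence on $d$ logarithmic, but they lose in the sample size and retain negative powers of the smallest eigenvalue of $\Sigma$.

When $d$ is large, this eigenvalue is often tiny or zero. A typical case is a geometric functional evaluated on a fine grid of parameters. For *sums* of independent vectors, rates close to $n^{-1/2}$ without covariance conditions were obtained only recently [LM26, CCKK26, HC26].

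We prove such a result for general $f$. If the coordinates of $W$ have unit variance, our main estimate (Theorem 2.2) gives
$$d_{\rm rect}(W,N_\Sigma)\le C\,\gamma_1\gamma_2\,\log^{3/2}(edn)\,\log(en).$$
Here $\gamma_1$ measures the **discrete gradient** and $\gamma_2$ the **discrete Hessian**, one coordinate at a time. Up to logarithms, their usual orders are $1$ and $n^{-1/2}$. Nothing is assumed about how the coordinates are related. For Gaussian input, the gradient and all logarithms of $n$ disappear (Theorem 2.1).

Stein's method compares a random matrix with $\Sigma$, and for singular $\Sigma$ an entrywise error $\Delta$ can cost $\sqrt\Delta$. We avoid this comparison. We let the law of $X$ collapse to a point along a measure-valued martingale, and at each time evaluate a test function under the Gaussian law with the *current* mean and covariance of $f$. The second-order terms in Itô's formula cancel exactly. The remaining terms are controlled, in every direction, by the current covariance itself (Lemma 5.3).

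We treat two applications:

(i) in Section 3, the intrinsic volumes of a Boolean model, jointly over an arbitrary finite set of radii;

(ii) in Section 4, arbitrary families of bounded nearest-neighbour statistics.

### 1.2 Structure of the paper

Section 2 states the abstract bounds and compares them with earlier work. Sections 3 and 4 contain the applications. The corresponding proofs are in Sections 5, 6 and 7.

### 1.3 Setup and notation

*Standard conventions.* We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean and maximum norms, and $\|\cdot\|_{op}$, $\|\cdot\|_{H.S.}$, $\|\cdot\|_{tr}$ for the operator, Hilbert–Schmidt and trace norms. Inequalities between vectors hold coordinatewise. For $b\in\mathbb R^d$ and $s\in\mathbb R$, the vector $b+s$ has coordinates $b_j+s$. The letter $C$ denotes absolute constants, and $Z$ is a standard Gaussian vector in $\mathbb R^d$, with density $\varphi$.

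If $Q$ is a sum of independent variables with values in $[0,M]$, then $\mathbb Ee^{Q/M}\le e^{2\mathbb EQ/M}$, and therefore
$$\|Q\|_{L^p}\le 2\,\mathbb EQ+pM,\qquad p\ge1.\tag{1.1}$$

*Rectangle distance.* We set
$$d_{\rm rect}(W,N_\Sigma):=\sup_A|\mathbb P(W\in A)-\mathbb P(N_\Sigma\in A)|,$$
where $A$ runs over all products of intervals. The **Gaussian width** is $g_\Sigma:=\mathbb E\|N_\Sigma\|_\infty$. If $\Sigma$ has unit diagonal, then $\sqrt{2/\pi}\le g_\Sigma\le\sqrt{2\log(2d)}$.

*Difference operators.* Let $X=(X_1,\dots,X_n)$ have independent components in a measurable space $\mathcal X$, and let $X'$ be an independent copy. For $A\subset[n]:=\{1,\dots,n\}$, the vector $X^A$ is obtained by substituting $X_i'$ for $X_i$ whenever $i\in A$. We abbreviate $X^{\{i\}}$ to $X^i$, and put
$$\Delta_ih:=h(X)-h(X^i),\qquad \Delta_{i,l}h:=h(X)-h(X^i)-h(X^l)+h(X^{\{i,l\}}).$$
For real-valued $h$, the discrete gradient and the discrete Hessian are
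$$\Delta h:=(\Delta_ih)_{i\in[n]},\qquad \mathbf Hh:=(\Delta_{i,l}h)_{i,l\in[n]}.$$
Note that the diagonal of $\mathbf Hh$ is $\Delta h$.

## 2. Main results

Throughout, $W=f(X)=(f_1(X),\dots,f_d(X))$ is centred and square-integrable, and its covariance $\Sigma$ satisfies $\Sigma_{jj}=1$ for every $j$. This is only a normalisation, since rescaling coordinates preserves rectangles.

### 2.1 General estimates

We begin with Gaussian input.

**Theorem 2.1.** *Let $X$ be a standard Gaussian vector in $\mathbb R^n$, let $f\in C^2(\mathbb R^n;\mathbb R^d)$, and set*
$$\gamma_0:=\Big(\mathbb E\max_{j\le d}\|\mathrm{Hess}\,f_j(X)\|_{op}^2\Big)^{1/2}.$$
*Then*
$$d_{\rm rect}(W,N_\Sigma)\le C\,\gamma_0\,\log^{3/2}(ed).$$

For general independent input, let $q:=8+\log(dn)$ and
$$\gamma_1:=\max_{j\le d}\big(\mathbb E\|\Delta f_j\|^q\big)^{1/q},\qquad \gamma_2:=\max_{j\le d}\big(\mathbb E\|\mathbf Hf_j\|_{op}^q\big)^{1/q}.$$
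The following is our main result.

**Theorem 2.2.** *For all independent $X_1,\dots,X_n$ and every measurable $f$ as above,*
$$d_{\rm rect}(W,N_\Sigma)\le C\,\gamma_1\gamma_2\,g_\Sigma\,\log(edn)\,\log(en).$$

**Remark 2.3.** Since $\Sigma$ may be singular, both theorems apply to arbitrary polytopes. One takes the standardised linear forms defining the facets as coordinates, so that $d$ becomes the number of facets.

### 2.2 A simplified bound and examples

The operator norm of a symmetric matrix is at most its largest absolute row sum. Since $n^{1/q}\le e$, this fact and Minkowski's inequality give
$$\gamma_1\le\sqrt n\,\max_{i,j}\|\Delta_if_j\|_{L^q},\qquad \gamma_2\le e\,\max_{i,j}\Big\|\sum_{l=1}^n|\Delta_{i,l}f_j|\Big\|_{L^q}.\tag{2.1}$$

**Example 2.4 (Sharpness).** Let $W=n^{-1/2}\sum_iX_i$ with $\|X_i\|_\infty\le B$. Each $\mathbf Hf_j$ is diagonal, so $\gamma_2\le2B/\sqrt n$, and (1.1) gives $\gamma_1^2\le4+2qB^2/n$. Hence
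$$d_{\rm rect}(W,N_\Sigma)\le CB\,g_\Sigma\,n^{-1/2}\log(edn)\log(en),$$
the case $qB^2>n$ being trivial. There are bounded sums with error of order $Bg_\Sigma n^{-1/2}\log(ed)$ [CCKK26, Theorem 4]. Thus Theorem 2.2 is optimal up to factors logarithmic in $n$.

Next, let $W_j=(2r)^{-1/2}\sum_{i\le r}(G_{ij}^2-1)$ with independent standard Gaussian $G_{ij}$. Then $\gamma_0=\sqrt{2/r}$, and [FK21, Proposition 1.1] gives an error of order at least $r^{-1/2}\log^{3/2}d$ along suitable sequences. Thus Theorem 2.1 is optimal up to the constant.

**Example 2.5 (Spectral statistics).** Let $M$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent Gaussians, with arbitrary means and variances at most $1/N$. Let $\psi_1,\dots,\psi_d$ be smooth, with $|\psi_j''|\le B$ and $\mathrm{Var}\,\mathrm{tr}\,\psi_j(M)=1$. The maps $A\mapsto\mathrm{tr}(\frac B2A^2\pm\psi_j(A))$ are convex, so $\gamma_0\le2B/N$. The centred traces are therefore jointly Gaussian on rectangles up to an error $CBN^{-1}\log^{3/2}(ed)$.

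### 2.3 Literature review

Second-order Poincaré inequalities go back to Chatterjee [Cha09]; see also [NPR09, SY19]. The closest bounds for general vector-valued statistics of independent elements are [KP22, Theorem 2.2] and [FK21, Theorem 1.3]. Both require an invertible covariance, and the second yields the rate $n^{-1/3}$ for sums.

For singular $\Sigma$, the Stein kernel bound of [CCKK22] has the form $C\Delta^{1/2}\log d$, where $\Delta$ is the expected entrywise deviation of the kernel from $\Sigma$. It cannot be improved in terms of $\Delta$ [FK21, Remark 1.2], and it typically gives $n^{-1/4}$. Related results for Wiener functionals, $U$-statistics and stable statistics appear in [Koi19, IK25, KL22].

For sums with arbitrary covariance, rates $n^{-1/2}$ up to logarithms are due to Lopes and Masini [LM26] and to Chernozhukov, Chetverikov, Kato and Koike [CCKK26]. He and Cheng [HC26] found the exact order. Su and Sun [SS26] treat martingale sums under conditions on their covariances.

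Section 5.1 is close to the Gaussian estimates in these works. Logistic smoothing, bounds by thin boundary layers, and moment conditions relative to the covariance appear in [CCKK26]. The reduction to a trace by log-concavity appears in [HC26], and the prism argument is Nazarov's [Naz03]. We give a short complete proof of the version we need. Localisation by measure-valued martingales is due to Eldan [Eld13] (see also [CE22]), and was used for central limit theorems in [EMZ20]. What we add is the exact second-order cancellation for nonlinear statistics along a product Wright–Fisher diffusion, together with Lemma 5.3 and their Gaussian counterparts.

Our results have three limitations:

- They do not cover all convex sets, so they do not imply the bound of [KP22].
- Theorem 2.2 uses moments of logarithmic order.
- We do not know whether the factors of $\log n$ in Theorem 2.2 can be removed, as they can for sums.

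## 3. Applications to coverage processes

Let $X_1,\dots,X_n$ be independent and uniform in a cube of volume $n$ in $\mathbb R^m$. The binomial **Boolean model** of radius $r$ is the union of closed balls $F_n(r):=\bigcup_iB(X_i,r)$. We denote by $V_0,\dots,V_m$ the **intrinsic volumes** [SW08, Chapter 14].

**Theorem 3.1.** *Fix $0<r_-\le r_+$. There exist $c$ and $n_0$, depending only on $m$ and $r_\pm$, with the following property. Let $n\ge n_0$ and $d\ge1$, choose any $\ell_j\in\{0,\dots,m\}$ and $r_j\in[r_-,r_+]$, and let $W_j$ be the standardisation of $V_{\ell_j}(F_n(r_j))$, $j\le d$. Then*
$$d_{\rm rect}(W,N_\Sigma)\le c\,n^{-1/2}\log^{2m+6}(edn).$$

**Remark 3.2.** A single radius is treated in [KP22, Theorem 3.2]. Theorem 3.1 covers, for instance, the Euler characteristic, surface and volume curves on a grid whose mesh is any negative power of $n$.

## 4. An application to structures with local dependence

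Let $X_1,X_2,\dots$ be i.i.d. in $\mathbb R^m$, with $\mathbb P(\|X_1-X_2\|=\|X_1-X_3\|)=0$. Fix $k\ge1$ and let $n\ge k+2$.

**Theorem 4.1.** *Let $f=n^{-1/2}\sum_{s=1}^n\psi_s$, where $\psi_s(x)\in[-B,B]^d$ depends only on $x_s$ and its $k$ nearest neighbours. If $W=f(X)$ is centred with unit variances, then*
$$d_{\rm rect}(W,N_\Sigma)\le c\,B^2g_\Sigma\,n^{-1/2}\log^2(edn)\log(en),$$
*where $c$ depends only on $m$ and $k$.*

This is a high-dimensional counterpart of [Cha08, Theorem 3.4] and [KP22, Theorem 4.2] for bounded scores. It is uniform in the sampling distribution.

## 5. Proofs of abstract results

### 5.1 Preliminaries

#### 5.1.1 Two reductions

Set $\kappa(W):=\sup_b|\mathbb P(W\le b)-\mathbb P(N_\Sigma\le b)|$. Every rectangle is an increasing union of compact ones, so $d_{\rm rect}(W,N_\Sigma)\le\kappa((W,-W))$. We replace $f$ by $(f,-f)$ and bound $\kappa(W)$. From now on $d$ is the doubled dimension, while $q$, $g_\Sigma$ and the $\gamma$'s keep their values. In particular $4dn\le e^q$.

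If standardised vectors $W^{(r)}$ converge to $W$ in $L^2$, then their Gaussian widths converge and $\kappa(W)\le\liminf_r\kappa(W^{(r)})$. Indeed, the distribution function of $N_\Sigma$ is continuous, and that of $W$ is right-continuous. We may therefore approximate $f$ in $L^2$.

#### 5.1.2 Gaussian integrals over faces

Let $\omega$ be either a measure with a bounded positive log-concave density, or the surface measure on a facet of a polyhedron. Put
$$A=\int\varphi\,d\omega,\qquad \bar z=\frac1A\int z\,\varphi\,d\omega,\qquad B=\int(zz^T-I)\,\varphi\,d\omega.$$
Then
$$\|B\|_{tr}\le2A\|\bar z\|^2-\mathrm{tr}\,B,\qquad A\le e^{-\|\bar z\|^2/2}\int\varphi(z-\bar z)\,\omega(dz).\tag{5.1}$$
Indeed, the covariance of $A^{-1}\varphi\,d\omega$ is at most $I$ by the Brascamp–Lieb inequality [BL76]. So $A\bar z\bar z^T-B$ is non-negative definite, which gives the first bound. The second is Jensen's inequality $Ae^{\|\bar z\|^2}\le\int e^{\langle\bar z,z\rangle}\varphi\,d\omega$.

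**Lemma 5.1.** *Let $\nu_1,\dots,\nu_d$ be linearly independent unit vectors in $\mathbb R^d$, and let $P=\{z:\langle\nu_j,z\rangle\le h_j\ \forall j\}$. Denote by $A_j,\bar z_j,B_j$ the above quantities for the $j$-th facet $F_j$. Then $\sum_jA_j\le\mathbb E\max_j|\langle\nu_j,Z\rangle|$ and, for every $R\ge1$,*
$$\sum_j\big(R^2A_j+\|B_j\|_{tr}\big)\le CR^3\,\mathbb P\big(0<\mathrm{dist}(Z,P)\le1/R\big)+Cd^2e^{-R^2/4}.$$

*Proof.* If $y$ belongs to the normal cone of $P$ at $z$, then $z$ is the point of $P$ nearest to $z+y$. Hence the sets obtained by attaching normal vectors to the relative interiors of different faces are disjoint. The first claim follows, because the integral of $\langle\nu_j,z\rangle\varphi(z)$ over $F_j+(0,\infty)\nu_j$ equals $A_j$.

Let $\theta_{jk}\in(0,\pi)$ be the angle between $\nu_j$ and $\nu_k$, and let $A_{jk}:=\int_{F_j\cap F_k}\varphi$. All points of $F_j\cap F_k$ have the same projection $p_{jk}$ on $\mathrm{span}(\nu_j,\nu_k)$. The divergence theorem on $F_j$, applied to the field $(z-h_j\nu_j)\varphi(z)$, gives
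$$-\mathrm{tr}\,B_j=(1-h_j^2)A_j+\sum_{k\ne j}A_{jk}\,\frac{h_k-h_j\cos\theta_{jk}}{\sin\theta_{jk}}.$$
After summing over $j$, the coefficient of $A_{jk}$, $j<k$, is
$$(h_j+h_k)\tan\frac{\theta_{jk}}2=\langle p_{jk},\nu_j+\nu_k\rangle\tan\frac{\theta_{jk}}2\le\theta_{jk}\|p_{jk}\|.$$
By (5.1), the sum in the statement is therefore at most
$$\sum_j\big(R^2+1+2\|\bar z_j\|^2\big)A_j+\sum_{j<k}\theta_{jk}\|p_{jk}\|A_{jk}.$$
We have $A_j\le e^{-\|\bar z_j\|^2/2}$ and $A_{jk}\le e^{-\|p_{jk}\|^2/2}$. So the terms with $\|\bar z_j\|>R$ or $\|p_{jk}\|>R$ contribute at most $Cd^2e^{-R^2/4}$.

If $\|\bar z_j\|\le R$, then $|h_j|\le R$, and the prism $F_j+(0,1/R)\nu_j$ has Gaussian measure at least $e^{-3/2}A_j/R$. If $\|p_{jk}\|\le R$, the wedge
$$(F_j\cap F_k)+\{y\in\mathrm{cone}(\nu_j,\nu_k):0<\|y\|<1/R\}$$
has Gaussian measure at least $e^{-3/2}\theta_{jk}A_{jk}/(2R^2)$. These sets are disjoint up to null sets and lie in $\{0<\mathrm{dist}(\cdot,P)\le1/R\}$. Summation completes the proof. ∎

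The first claim yields the anti-concentration bound
$$\mathbb P(N_\Sigma\le b+y)-\mathbb P(N_\Sigma\le b)\le y\,g_\Sigma,\qquad y\ge0.\tag{5.2}$$
For invertible $\Sigma$, the derivative in $y$ of the left side is a sum $\sum_jA_j$. The general case follows by approximation.

#### 5.1.3 The drift estimate

For $\beta>0$, let $\phi(x):=(1+\sum_je^{\beta x_j})^{-1}$. If $E_0,\dots,E_d$ are independent standard exponentials and $\eta_j:=\beta^{-1}\log(E_j/E_0)$, then
$$\phi(x)=\mathbb P(x\le\eta),\qquad\|\eta_j\|_{L^p}\le Cp/\beta\quad(p\ge1).\tag{5.3}$$
For positive definite $\Gamma$, set $u(x,\Gamma):=\mathbb E\phi(x+\Gamma^{1/2}Z)$. Given a vector $\xi$ and a symmetric matrix $S$, let $\partial_\xi:=\sum_j\xi_j\partial_j$ and $\partial_S:=\sum_{j,k}S_{jk}\partial_j\partial_k$ act on $x$. By the heat equation, the derivative of $u$ with respect to $\Gamma$ in the direction $S$ is $\frac12\partial_Su$.

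**Proposition 5.2.** *Let $\Gamma$ be positive definite, with $0<\underline\sigma^2\le\Gamma_{jj}\le\overline\sigma^2$ for all $j$. On a finite set with a measure $\lambda$, let $\xi$ be an $\mathbb R^d$-valued function and $K$ an $\mathbb R^{d\times d}$-valued function. Suppose that, for all $v\in\mathbb R^d$ and $j\le d$,*
$$\int\langle\xi,v\rangle^2d\lambda\le\alpha_1^2\langle v,\Gamma v\rangle,\qquad\int(Kv)_j^2\,d\lambda\le\alpha_2^2\langle v,\Gamma v\rangle.\tag{5.4}$$
*Put $S:=K+K^T$ and*
$$\mathcal D:=\int\Big(\tfrac12\partial_\xi\partial_S+\tfrac18\partial_S^2\Big)u(x,\Gamma)\,d\lambda.\tag{5.5}$$
*Then, for every $R\ge1$, we have $|\mathcal D|\le C(\alpha_1\alpha_2+\beta\alpha_2^2)\,\Theta$, where*
$$\Theta:=\underline\sigma^{-1}\Big\{R^3\big[u(x-\overline\sigma/R,\Gamma)-u(x,\Gamma)\big]+d^2e^{-R^2/4}\Big\}.$$

*Proof.* For a smooth function $w$ with bounded derivatives, write
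$$\langle w\rangle:=\mathbb Ew(x+\Gamma^{1/2}Z),\qquad M(w):=\mathbb E\big[w(x+\Gamma^{1/2}Z)(ZZ^T-I)\big]=\Gamma^{1/2}\langle\mathrm{Hess}\,w\rangle\Gamma^{1/2}.$$
Let $\hat\xi:=\Gamma^{-1/2}\xi$ and $\hat K_j:=\Gamma^{-1/2}K^Te_j$. Then
$$\partial_\xi\partial_Su=2\sum_j\hat\xi^TM(\partial_j\phi)\hat K_j,\qquad\partial_S^2u=4\sum_{j,k}\hat K_j^TM(\partial_j\partial_k\phi)\hat K_k.$$
By (5.4) and the Cauchy–Schwarz inequality, $\|\int\hat\xi\hat K_j^Td\lambda\|_{op}\le\alpha_1\alpha_2$ and $\|\int\hat K_j\hat K_k^Td\lambda\|_{op}\le\alpha_2^2$. It is thus enough to prove
$$\sum_j\|M(\partial_j\phi)\|_{tr}\le C\Theta,\qquad\sum_{j,k}\|M(\partial_j\partial_k\phi)\|_{tr}\le C\beta\Theta.\tag{5.6}$$

Let $w_j:=-\partial_j\phi=\beta e^{\beta x_j}\phi^2$, and consider the random polyhedron $P=\{z:\Gamma^{1/2}z\le\eta-x\}$. Writing $\langle\phi\rangle$ and $M(\phi)$ as expected integrals over $P$ and differentiating in $x_j$, we get
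$$\langle w_j\rangle=\Gamma_{jj}^{-1/2}\,\mathbb EA_j,\qquad M(w_j)=\Gamma_{jj}^{-1/2}\,\mathbb EB_j.$$
The $1/R$-neighbourhood of $P$ lies in $\{\Gamma^{1/2}z\le\eta-x+\overline\sigma/R\}$, so Lemma 5.1 bounds these quantities in terms of $\Theta$. The same argument applies to $\tilde w_j:=-\partial_j(\phi^2)$. Indeed, $\phi^2(x)=\mathbb P(x\le\eta\wedge\eta')$ for an independent copy $\eta'$, and the increments of $\phi^2$ are at most twice those of $\phi$. Hence
$$\sum_j\big(R^2\langle w_j\rangle+\|M(w_j)\|_{tr}+\|M(\tilde w_j)\|_{tr}\big)\le C\Theta.\tag{5.7}$$
This proves the first half of (5.6).

For the second half, the functions $w_{jk}:=2\beta^2e^{\beta(x_j+x_k)}\phi^3$ are log-concave, and
$$\partial_j\partial_k\phi=w_{jk}-\beta\mathbf 1_{[j=k]}w_j,\qquad\sum_kw_{jk}=2\beta w_j-\beta\tilde w_j\le2\beta w_j.$$
Apply (5.1) to the density $z\mapsto w_{jk}(x+\Gamma^{1/2}z)$, and call the barycentre $\bar z_{jk}$. Summing the traces over $k$ first and using (5.7), we find
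$$\sum_{j,k}\|M(w_{jk})\|_{tr}\le2\sum_{j,k}\langle w_{jk}\rangle\|\bar z_{jk}\|^2+C\beta\Theta.$$
By (5.7), the terms with $\|\bar z_{jk}\|\le R$ contribute at most $C\beta\Theta$.

Finally, $w_j(x)\le\beta e^{\beta x_j}(1+e^{\beta x_j})^{-2}$, which is a probability density in $x_j$. Thus $\langle w_j\rangle\le1/\underline\sigma$ at every $x$, and (5.1) gives $\langle w_{jk}\rangle\le2\beta\underline\sigma^{-1}e^{-\|\bar z_{jk}\|^2/2}$. The remaining terms therefore contribute at most $C\beta\underline\sigma^{-1}d^2e^{-R^2/4}\le C\beta\Theta$. ∎

### 5.2 Proof of Theorem 2.1

#### 5.2.1 Introduction

Write $L:=\log(ed)$. We may assume $0<\gamma_0\le1$. By the Gaussian Poincaré inequality, $\nabla f(X)\in L^2$. Multiplying $f$ by smooth cutoffs therefore approximates both $f$ and its Hessians in $L^2$. After standardising again, we may assume that $f$ and its first two derivatives are bounded.

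Realise $X$ as $B_1$, where $B$ is a Brownian motion in $\mathbb R^n$, and use the subscript $t$ for conditioning on its past up to time $t$. Set $\beta:=1/\gamma_0$ and
$$\mathbf m_t:=\mathbb E_tW,\qquad\Gamma_t:=\mathrm{Cov}_t(W),\qquad\epsilon_t^2:=\mathbb E_t\max_j\|\mathrm{Hess}\,f_j(X)\|_{op}^2.$$
Let $\xi_i:=\mathbb E_t\partial_if(X)$, $K_i:=\mathbb E_t[\partial_if(X)(W-\mathbf m_t)^T]$ and $S_i:=K_i+K_i^T$. Itô's formula gives
$$d\mathbf m_t=\sum_i\xi_i\,dB^i_t,\qquad d\Gamma_t=\sum_iS_i\,dB_t^i-\sum_i\xi_i\xi_i^T\,dt.\tag{5.8}$$
For $\rho>0$, consider $U_t:=u(\mathbf m_t-b,\Gamma_t+\rho^2I)$. The term $\frac12\sum_i\partial_{\xi_i}^2u$ coming from $\mathbf m_t$ cancels the contribution of the drift of $\Gamma_t$. So the drift of $U_t$ is exactly (5.5), with $\lambda$ the counting measure on $[n]$.

Let $V=\langle v,W\rangle$. Gaussian integration by parts gives $\langle\xi_i,v\rangle=(1-t)^{-1}\mathrm{Cov}_t(V,X_i)$. Hence $\sum_i\langle\xi_i,v\rangle^2\le(1-t)^{-1}\mathrm{Var}_tV$ by Bessel's inequality. For a unit vector $\theta\in\mathbb R^n$, the Poincaré inequality gives
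$$\Big(\sum_i\theta_i(K_iv)_j\Big)^2=\mathrm{Cov}_t\big(\langle\theta,\nabla f_j(X)\rangle,V\big)^2\le(1-t)\,\epsilon_t^2\,\mathrm{Var}_tV.$$
Thus (5.4) holds for $\Gamma_t$, and a fortiori for $\Gamma_t+\rho^2I$, with
$$\alpha_1^2=(1-t)^{-1},\qquad\alpha_2^2=(1-t)\epsilon_t^2.\tag{5.9}$$

#### 5.2.2 Step 1: a lower bound on the conditional variances

Let $Y_j(t):=(\Gamma_t)_{jj}/(1-t)$, so that $Y_j(0)=1$. Let $\tau$ be the first time $t<1$ at which some $Y_j$ equals $1/2$, with $\tau=1$ if there is none. By (5.8) and (5.9), $Y_j$ has non-negative drift, and its quadratic variation grows at rate at most $4\epsilon_t^2Y_j$.

Take $p:=3+\log d$ and $\Phi:=\gamma_0^p+\sum_j(1-Y_j)_+^p$. By the concavity of $s\mapsto s^{2/p}$ and Hölder's inequality, the drift of $\Phi^{2/p}$ is at most
$$4p\,\epsilon_t^2\,\Phi^{2/p-1}\sum_j(1-Y_j)_+^{p-2}\le4p\,d^{2/p}\epsilon_t^2\le CL\epsilon_t^2.$$
Now $\Phi^{2/p}$ starts from $\gamma_0^2$, and it is at least $1/4$ at time $\tau$ if $\tau<1$. Since $\mathbb E\epsilon_t^2=\gamma_0^2$, we obtain $\mathbb P(\tau<1)\le CL\gamma_0^2$.

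#### 5.2.3 Step 2: concluding argument

For $t<\tau$, apply Proposition 5.2 with $\underline\sigma^2=(1-t)/2$ and $R^2=8L$, bounding the increment of $u$ by $1$. The drift of $U_t$ is at most
$$C(\epsilon_t+\beta\epsilon_t^2)\,L^{3/2}(1-t)^{-1/2}$$
in absolute value. Integrate, take expectations and let $\rho\downarrow0$. Together with Step 1, this gives
$$\sup_b|\mathbb E\phi(W-b)-\mathbb E\phi(N_\Sigma-b)|\le C\gamma_0L^{3/2}.\tag{5.10}$$

Let $D(b):=\mathbb P(W\le b)-\mathbb P(N_\Sigma\le b)$. The difference in (5.10) equals $\mathbb ED(b+\eta)$. By (5.3), $\mathbb P(\|\eta\|_\infty\le\delta)\ge3/4$ for some $\delta\le CL\gamma_0$. On this event, monotonicity and (5.2) give
$$D(b+\delta+\eta)\ge D(b)-2\delta g_\Sigma,\qquad D(b-\delta+\eta)\le D(b)+2\delta g_\Sigma.$$
Off this event, we use $|D|\le\kappa(W)$. Letting $|D(b)|$ approach $\kappa(W)$ yields
$$\tfrac12\kappa(W)\le C\gamma_0L^{3/2}+2\delta g_\Sigma\le C\gamma_0L^{3/2}.\qquad∎$$

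### 5.3 Proof of Theorem 2.2

#### 5.3.1 Introduction

We may assume that $\mathcal X$ is finite. Indeed, $f$ is the $L^2$ limit of its conditional expectations with respect to products of finite partitions of $\mathcal X$. The discrete gradients and Hessians of these approximations are conditional expectations of the original ones, so $\gamma_1$ and $\gamma_2$ do not increase. The factors needed to standardise again tend to $1$.

The Efron–Stein inequality gives $\gamma_1\ge1$. Since $\Delta f_j$ is the diagonal of $\mathbf Hf_j$, we also have $\gamma_1\le\sqrt n\,\gamma_2$. The theorem is trivial if $\gamma_2>1$, so we suppose $n^{-1/2}\le\gamma_2\le1$. With an absolute constant $C_1\ge2$ chosen in Step 2, set
$$\epsilon:=C_1\gamma_2,\qquad\beta:=1/\epsilon,\qquad\Lambda:=24q,\qquad\rho^2:=\Lambda\epsilon^2,\qquad T:=\log(en).$$

#### 5.3.2 Step 1: Wright–Fisher localisation

Let $\mu_{1,t},\dots,\mu_{n,t}$ be independent neutral Wright–Fisher diffusions on the simplex of probability measures on $\mathcal X$, started from the laws of $X_1,\dots,X_n$ (see [EK86, Chapters 8 and 10]). The product measure $\mu_t:=\bigotimes_i\mu_{i,t}$ has generator
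$$\mathcal LF(\mu)=\frac12\sum_{i,x}\mu_i(x)\,\frac{d^2}{ds^2}\Big|_{s=0}F\big(\mu_1,\dots,\mu_i+s(\delta_x-\mu_i),\dots,\mu_n\big).$$

Given a product measure $\mu$, let $Y,Y'$ be independent samples from it. Write $\mathbb E_\mu$ for expectation, with differences computed from the pair $(Y,Y')$. Applying $\mathcal L$ to polynomials of degree one and two gives
$$\mathbb E[\mu_{i,t}(x)\mu_{i,t}(y)]=e^{-t}\mu_{i,0}(x)\mu_{i,0}(y)+(1-e^{-t})\mathbf 1_{[x=y]}\mu_{i,0}(x).$$
Hence, after averaging over $\mu_t$,
$$(Y,Y')\overset{\rm law}=(X,X^{A_t}),\tag{5.11}$$
where $A_t$ contains each index independently with probability $e^{-t}$, independently of $(X,X')$. The discrete Hessian for the pair $(X,X^{A_t})$ is the one for $(X,X')$, with the rows and columns outside $A_t$ set to zero. Its operator norm is therefore no larger.

Define
$$\mathbf m(\mu):=\mathbb E_\mu f(Y),\qquad\bar f:=f-\mathbf m(\mu),\qquad\Gamma(\mu):=\mathrm{Cov}_\mu(f(Y))+\rho^2I.$$
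Give $(i,x)\in[n]\times\mathcal X$ the mass $\lambda(i,x):=\mu_i(x)$, and set
$$\xi_{i,x}:=\mathbb E_\mu[\bar f(Y)\mid Y_i=x],\qquad K_{i,x}:=\tfrac12\mathbb E_\mu\big[\Delta_if\,(\bar f(Y)+\bar f(Y^i))^T\,\big|\,Y_i=x\big].$$
Since $Y^i$ is independent of $Y_i$,
$$S_{i,x}:=K_{i,x}+K_{i,x}^T=\mathbb E_\mu[\bar f(Y)\bar f(Y)^T\mid Y_i=x]-\mathrm{Cov}_\mu(f(Y)).$$
Along the line appearing in $\mathcal L$, the pair $(\mathbf m,\Gamma)$ therefore becomes
$$(\mathbf m+s\xi,\ \Gamma+sS-s^2\xi\xi^T).\tag{5.12}$$

Let $U_b(\mu):=u(\mathbf m(\mu)-b,\Gamma(\mu))$. This function is smooth in $\mu$ and increasing in $b$. When we differentiate twice along (5.12), the two terms in $\partial_\xi^2u$ cancel. Thus $\mathcal LU_b$ is exactly the quantity (5.5).

The first condition in (5.4) holds with $\alpha_1=1$, because centred functions of distinct $Y_i$ are orthogonal. The next step deals with the second.

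#### 5.3.3 Step 2: a Bessel inequality for the covariance

**Lemma 5.3.** *If $C_1$ is large enough, there is a function $\zeta(\mu)\ge0$, with $\mathbb E\zeta(\mu_t)\le\epsilon^2e^{-\Lambda}$ for all $t$, such that*
$$\int(Kv)_j^2\,d\lambda\le\big(\epsilon^2+\zeta(\mu)\big)\langle v,\Gamma(\mu)v\rangle\qquad\text{for all }\mu,\ v,\ j.$$

*Proof.* Call the left side $J$, and put
$$V:=\langle v,\bar f\rangle,\qquad H:=\mathbf Hf_j,\qquad\theta_i(x):=(K_{i,x}v)_j,\qquad\vartheta_i:=\theta_i(Y_i)-\theta_i(Y_i').$$
Note that $\mathbb E_\mu\|\vartheta\|^2\le2J$. Exchanging $Y_i$ and $Y_i'$ in the term containing $V(Y^i)$, we get
$$J=\frac12\sum_i\mathbb E_\mu\big[\theta_i(Y_i)\,\Delta_if_j\,(V(Y)+V(Y^i))\big]=\frac12\,\mathrm{Cov}_\mu\big(V(Y),h(Y)\big),$$
where $h=\sum_ih_i$ and $h_i(Y):=\mathbb E_\mu[\vartheta_i\Delta_if_j\mid Y]$.

Let $E_l$ denote integration over $Y_l$. For $i\ne l$ we have $h_i-E_lh_i=\mathbb E_\mu[H_{li}\vartheta_i\mid Y]$, while $h_l=\mathbb E_\mu[H_{ll}\vartheta_l\mid Y]$. Consequently
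$$h-E_lh=\mathbb E_\mu[(H\vartheta)_l\mid Y]-E_lh_l.$$
The Efron–Stein and Jensen inequalities now give
$$\mathrm{Var}_\mu h\le\sum_l\mathbb E_\mu(h-E_lh)^2\le2\,\mathbb E_\mu\|H\vartheta\|^2+2\sum_l\mathbb E_\mu[H_{ll}^2\vartheta_l^2]\le4\,\mathbb E_\mu\big[\|H\|_{op}^2\|\vartheta\|^2\big].$$

To handle large Hessians, define
$$H_*:=\max_j\|\mathbf Hf_j\|_{op},\qquad\Xi:=\sum_i\big(\|K_{i,Y_i}\|_{H.S.}+\|K_{i,Y_i'}\|_{H.S.}\big),$$
$$\zeta(\mu):=\rho^{-1}\Big(\mathbb E_\mu\big[H_*^2\,\Xi^2\,\mathbf 1_{[H_*>\epsilon/2]}\big]\Big)^{1/2}.$$
We have $\|\vartheta\|\le\|v\|\,\Xi$. Moreover, $a:=\langle v,\Gamma v\rangle$ dominates both $\mathrm{Var}_\mu V$ and $\rho^2\|v\|^2$. By the Cauchy–Schwarz inequality, $J^2\le a(\epsilon^2J+a\zeta^2)$, which implies $J\le(\epsilon^2+\zeta)a$.

It remains to estimate $\mathbb E\zeta(\mu_t)$. Telescoping gives $\|W_j\|_{L^8}\le\|f_j(X)-f_j(X')\|_{L^8}\le n\gamma_2\le n$. Using (5.11) with the Jensen and Hölder inequalities, we get
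$$\|H_*\|_{L^8}\le d,\qquad\|\Xi\|_{L^4}\le4d^2n^2,\qquad\mathbb P(H_*>\epsilon/2)\le d\,(2/C_1)^q.$$
Since $\rho\ge\epsilon\ge n^{-1/2}$, one more application of Hölder's inequality gives
$$\epsilon^{-2}\,\mathbb E\zeta(\mu_t)\le4(dn)^4(2/C_1)^{q/8}\le e^{4q}(2/C_1)^{q/8}.$$
This is at most $e^{-24q}$ for a large enough absolute constant $C_1$. ∎

#### 5.3.4 Step 3: two-sided bounds on the variances

Let $v_t:=\max\{e^{-t},\rho^2\}$. For $t\le T$, consider the event
$$\mathcal G_t:=\big\{\zeta(\mu_t)\le\epsilon^2,\ \text{ and }\ v_t/6\le\Gamma_{jj}(\mu_t)\le4e^8\gamma_1^2v_t\ \text{ for all }j\big\}.$$
We claim that
$$\mathbb P(\mathcal G_t^c)\le4de^{-4q}.\tag{5.13}$$
By Lemma 5.3, the condition on $\zeta$ fails with probability at most $e^{-\Lambda}$.

For the upper bound, use the Efron–Stein inequality under $\mu_t$, then (5.11), and then (1.1) conditionally on $(X,X')$:
$$\|\Gamma_{jj}(\mu_t)\|_{L^{q/2}}\le\rho^2+\Big\|\sum_{i\in A_t}(\Delta_if_j)^2\Big\|_{L^{q/2}}\le\rho^2+2e^{-t}\gamma_1^2+q\gamma_2^2\le4\gamma_1^2v_t.\tag{5.14}$$
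By Markov's inequality, each upper bound fails with probability at most $e^{-4q}$.

The lower bound is automatic if $e^{-t}\le\rho^2$. Otherwise, for $s\le t$, set
$$a_s:=(3\Lambda^{-1}e^{-s}-2\epsilon^2)^{-1}.$$
Then $a_s'=a_s+2\epsilon^2a_s^2$, $a_0\ge\Lambda/3$ and $a_s\le\Lambda e^s\le\epsilon^{-2}$. Write $Q:=\Gamma_{jj}$. Steps 1 and 2 give $\int\xi_j^2d\lambda\le Q$ and $\int S_{jj}^2d\lambda\le4(\epsilon^2+\zeta)Q$. By (5.12),
$$(\partial_s+\mathcal L)e^{-a_sQ}\le Qe^{-a_sQ}\big(-a_s'+a_s+2a_s^2(\epsilon^2+\zeta)\big)=2\zeta a_s^2Qe^{-a_sQ}\le\zeta/\epsilon^2.$$
Since $Q(\mu_0)\ge1$, it follows that
$$\mathbb Ee^{-a_tQ(\mu_t)}\le e^{-\Lambda/3}+Te^{-\Lambda}\le2e^{-\Lambda/3}.$$
Therefore $\mathbb P(Q(\mu_t)<e^{-t}/6)\le2e^{-\Lambda/6}=2e^{-4q}$, and (5.13) follows from a union bound.

#### 5.3.5 Step 4: a recursive inequality

Let $G_t(b):=\mathbb EU_b(\mu_t)$. We apply Proposition 5.2 with $R=4\sqrt q$, $\alpha_1=1$ and $\alpha_2^2=\epsilon^2+\zeta$, so that
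$$\alpha_1\alpha_2+\beta\alpha_2^2\le2\epsilon(1+\zeta/\epsilon^2).$$
On $\mathcal G_t$, we take $\underline\sigma^2=v_t/6$ and $\overline\sigma^2=4e^8\gamma_1^2v_t$. The shift $y_t:=\overline\sigma/R\le C\gamma_1\sqrt{v_t/q}$ is then deterministic.

Off $\mathcal G_t$, we take $\underline\sigma=\rho$ and obtain $|\mathcal LU_b|\le Cq^{3/2}(1+\zeta/\epsilon^2)$. By (5.13) and Lemma 5.3, this event contributes at most $Ce^{-q}$ in expectation. Dynkin's formula thus gives
$$|\partial_tG_t(b)|\le C\epsilon\,q^{3/2}v_t^{-1/2}\big[G_t(b+y_t)-G_t(b)\big]+Ce^{-q}.\tag{5.15}$$

For $\delta>0$, put
$$\overline G_t(b):=\frac1\delta\int_0^\delta G_t(b+s)\,ds,\qquad\kappa_*:=\sup_{t\le T}\sup_b|\overline G_t(b)-\overline G_0(b)|\le1.$$
Since $G_0(b)=\mathbb P(N_\Sigma+\rho Z-\eta\le b)$ with independent terms, (5.2) also holds for $G_0$ and $\overline G_0$. By monotonicity,
$$G_t(b+\delta)-G_t(b)\le\overline G_t(b+\delta)-\overline G_t(b-\delta)\le2\delta g_\Sigma+2\kappa_*.$$
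Hence, for every $y\ge0$,
$$\overline G_t(b+y)-\overline G_t(b)=\frac1\delta\int_0^y\big[G_t(b+s+\delta)-G_t(b+s)\big]ds\le2y\Big(g_\Sigma+\frac{\kappa_*}\delta\Big).$$
Average (5.15) over the shift and integrate in time. Since $e^{-q}\le\epsilon$, we obtain
$$\kappa_*\le C_2\,\epsilon\gamma_1qT\Big(g_\Sigma+\frac{\kappa_*}\delta\Big),$$
with $C_2$ absolute. The choice $\delta:=2C_2\epsilon\gamma_1qT$ gives $\kappa_*\le\delta g_\Sigma$.

#### 5.3.6 Step 5: concluding argument

Sample $Y$ from $\mu_T$, so that $f(Y)$ has the law of $W$. Jensen's inequality, (5.11), telescoping over $A_T$, and (1.1) give
$$\|f_j(Y)-\mathbf m_j(\mu_T)\|_{L^q}\le\|f_j(X)-f_j(X^{A_T})\|_{L^q}\le\gamma_2\big\||A_T|\big\|_{L^q}\le(2+q)\gamma_2.$$
Since $e^{-T}\gamma_1^2\le\gamma_2^2$, the middle estimate in (5.14) shows that $\|\Gamma_{jj}(\mu_T)\|_{L^{q/2}}\le Cq\epsilon^2$.

Now $G_T(b)=\mathbb P(f(Y)+\chi\le b)$ and $G_0(b)=\mathbb P(N_\Sigma+\chi'\le b)$, where
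$$\chi:=\mathbf m(\mu_T)-f(Y)+\Gamma(\mu_T)^{1/2}Z-\eta,\qquad\chi':=\rho Z-\eta.$$
By the preceding estimates and (5.3), all coordinates of $\chi$ and $\chi'$ have $L^q$ norm at most $C\epsilon q$. So, for some $\delta'\le C\epsilon q$, each of $\|\chi\|_\infty$ and $\|\chi'\|_\infty$ exceeds $\delta'$ with probability at most $e^{-q}$. It follows that
$$\mathbb P(W\le b)\le\overline G_T(b+\delta')+e^{-q}\le\mathbb P(N_\Sigma\le b+\delta+2\delta')+\kappa_*+2e^{-q}.$$
The matching lower bound is obtained from $\overline G_T(b-\delta-\delta')$. By (5.2),
$$\kappa(W)\le2(\delta+\delta')g_\Sigma+2e^{-q}\le C\gamma_1\gamma_2\,g_\Sigma\,qT,$$
which is the required estimate. ∎

## 6. Proof of the result on coverage processes

We prove Theorem 3.1. In this section, $c$ denotes positive constants depending only on $m$ and $r_\pm$.

*Variances.* By [KP22, Theorem 3.1], $n^{-1}\mathrm{Var}\,V_\ell(F_n(r))$ converges to a strictly positive limit, uniformly in $r\in[r_-,r_+]$. Formula (3.1) there expresses the limit as a series of non-negative terms. Each term is continuous in $r$, by the homogeneity of intrinsic volumes. The limit is thus lower semicontinuous, and so bounded away from zero on $[r_-,r_+]$. Hence all variances are at least $n/c$ for $n\ge n_0$.

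*Differences.* We use the inclusion–exclusion identity of [NW92] (see also [Ede95]). For $N$ equal balls in $\mathbb R^m$ with centres in general position,
$$\mathbf 1_{\bigcup_lB_l}=\sum_J(-1)^{|J|-1}\mathbf 1_{\bigcap_{l\in J}B_l},$$
where $J$ runs over the faces of the Delaunay triangulation of the centres. In particular $|J|\le m+1$.

Multiply this identity by the indicator of one more ball. Intrinsic volumes extend linearly to combinations of indicators of convex bodies [SW08, Chapter 14], and they are non-negative and monotone on convex bodies. It follows that adding a ball which meets $N$ others changes $V_\ell$ by at most $c(1+N)^{m+1}$.

Let $N_i$ count the indices $l\ne i$ for which $X_l$ or $X_l'$ lies within distance $2r_+$ of $\{X_i,X_i'\}$. By additivity, $\Delta_{i,l}f=0$ for all other $l\ne i$. Therefore, almost surely,
$$|\Delta_if_j|\le c\,n^{-1/2}(1+N_i)^{m+1},\qquad\sum_l|\Delta_{i,l}f_j|\le c\,n^{-1/2}(1+N_i)^{m+2}.$$

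*Conclusion.* Given $(X_i,X_i')$, the variable $N_i$ is binomial with mean at most $c$, so $\|N_i\|_{L^p}\le cp$ by (1.1). Then (2.1) gives $\gamma_1\le cq^{m+1}$ and $\gamma_2\le cn^{-1/2}q^{m+2}$. Theorem 2.2 completes the proof. ∎

## 7. Proof of the result on structures with local dependence

We prove Theorem 4.1. Here $c$ depends only on $m$ and $k$, and $\pi$ is the law of $X_1$.

*Cones and stars.* Following Stone [Sto77], cover $\mathbb R^m$ by finitely many cones of angular diameter less than $60^\circ$. If $y,y'\ne z$ lie in the same cone with apex $z$, and $y'$ is closer to $z$ than $y$ is, then $\|y-y'\|<\|y-z\|$.

In a finite configuration, call a point together with its $k+2$ nearest neighbours a **star**. By the cone property, each point belongs to at most $c$ stars. In particular, $|\Delta_{i,l}f_j|\le cB/\sqrt n$ for all $i,l,j$, and $\gamma_1\le cB$.

*Counting interactions.* Fix $i$, and let $\mathcal Z:=\{X_1,\dots,X_n,X_i'\}$. Let $\mathcal Z_i$ be the set of centres of those stars of $\mathcal Z$ that meet $\{X_i,X_i'\}$, so that $|\mathcal Z_i|\le c$.

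For $z\in\mathcal Z$ and one of the cones $\mathcal C$, consider the points $y\in z+\mathcal C$ such that fewer than $k+2$ points of $(\mathcal Z\setminus\{z\})\cap(z+\mathcal C)$ are closer to $z$ than $y$ is. Let $D(z)$ be the union of these sets over all cones.

Suppose that $l\ne i$ and $\Delta_{i,l}f\ne0$. Each of the four configurations involved arises from $\mathcal Z\cup\{X_l'\}$ by deleting two points. So some star of $\mathcal Z\cup\{X_l'\}$ meets both $\{X_i,X_i'\}$ and $\{X_l,X_l'\}$. Otherwise each score would be unaffected by one of the two substitutions. There are three cases:

1. The star does not contain $X_l'$. It is then a star of $\mathcal Z$ centred in $\mathcal Z_i$, which allows at most $c$ values of $l$.
2. The star contains $X_l'$ and has centre $z\in\mathcal Z$. Then $z\in\mathcal Z_i$ and $X_l'\in D(z)$.
3. The star is centred at $X_l'$. Then $X_l'\in D(X_i)\cup D(X_i')$, by the cone property.

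Given $\mathcal Z$, the number of non-zero entries in row $i$ is therefore at most $c$ plus a binomial variable with mean at most $cn\max_z\pi(D(z))$.

*Conclusion.* Given $z$, the other $n$ points of $\mathcal Z$ are i.i.d., and spheres centred at $z$ are almost surely $\pi$-null. If the part of $D(z)$ defined by one cone has mass greater than $s/n$, then the truncated cone of mass $s/n$ contains fewer than $k+2$ of these points. This has probability at most $ce^{-s/2}$. Since $n+1\le e^q$, it follows that
$$\big\|n\max_z\pi(D(z))\big\|_{L^q}\le cq.$$
By (1.1) and (2.1), $\gamma_2\le cBq/\sqrt n$. The result follows from Theorem 2.2. ∎

## References

[BL76] H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22, 1976.

[CCKK22] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50, 2022.

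[CCKK26] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[CE22] Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.

[Cha08] S. Chatterjee. A new method of normal approximation. *Ann. Probab.* 36, 2008.

[Cha09] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143, 2009.

[Ede95] H. Edelsbrunner. The union of balls and its dual shape. *Discrete Comput. Geom.* 13, 1995.

[EK86] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.

[Eld13] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23, 2013.

[EMZ20] R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* 48, 2020.

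[FK21] X. Fang and Y. Koike. High-dimensional central limit theorems by Stein's method. *Ann. Appl. Probab.* 31, 2021.

[HC26] H. He and G. Cheng. The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.

[IK25] S. Imai and Y. Koike. Gaussian approximation for high-dimensional $U$-statistics with size-dependent kernels. arXiv:2504.10866.

[KL22] N. Kissel and J. Lei. Black-box model confidence sets using cross-validation with high-dimensional Gaussian comparison. arXiv:2211.04958.

[Koi19] Y. Koike. Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. *Ann. Statist.* 47, 2019.

[KP22] M. J. Kasprzak and G. Peccati. Vector-valued statistics of binomial processes: Berry–Esseen bounds in the convex distance. arXiv preprint, March 2022.

[LM26] M. E. Lopes and R. Masini. High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

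[LRP17] R. Lachièze-Rey and G. Peccati. New Berry–Esseen bounds for functionals of binomial point processes. *Ann. Appl. Probab.* 27, 2017.

[Naz03] F. Nazarov. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* 1807, 2003.

[NPR09] I. Nourdin, G. Peccati and G. Reinert. Second order Poincaré inequalities and CLTs on Wiener space. *J. Funct. Anal.* 257, 2009.

[NW92] D. Q. Naiman and H. P. Wynn. Inclusion–exclusion–Bonferroni identities and inequalities for discrete tube-like problems via Euler characteristics. *Ann. Statist.* 20, 1992.

[SS26] Z.-Y. Su and X. Sun. Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.

[Sto77] C. J. Stone. Consistent nonparametric regression. *Ann. Statist.* 5, 1977.

[SW08] R. Schneider and W. Weil. *Stochastic and Integral Geometry.* Springer, 2008.

[SY19] M. Schulte and J. E. Yukich. Multivariate second order Poincaré inequalities for Poisson functionals. *Electron. J. Probab.* 24, 2019.
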